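\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\mathrm{ord}_p\,}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\dia}{$\diamond$}

\begin{document}
\title{An Arithmetic Descartes' Rule for Zero Sets of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be any system of complex polynomials in $n$ variables, each with at most $m$ terms. We prove that the roots of $F$ in $(\C^*)^n$ of degree $\leq\delta$ over $\Q$ and logarithmic height $\leq h$ all lie on an algebraic subset of the zero set of $F$ of degree at most $(16mn\delta h)^\kappa$, where $\kappa$ is explicit and depends only on $n$ and $\delta$. The degrees and coefficients of $F$ play no role, and the bound is optimal apart from the value of $\kappa$. In particular, for fixed $n$, the number of isolated rational roots of a given bit size is polynomial in $m$ and that bit size. We also obtain a Bombieri--Pila bound for plane curves in which the number of terms replaces the degree, and we point out a gap in the proof of an earlier polynomial bound for isolated roots.
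\end{abstract}

\section{Introduction}
\label{sec:intro}
Descartes' Rule bounds the number of real roots of a univariate polynomial by its number of terms, whatever its degree. Khovanski \cite{kho} extended this to the non-degenerate real roots of systems in $n$ variables with $m$ terms. His bound, like its refinement by Bihan and Sottile \cite{bs}, is exponential in $m^2$ even for $n=2$. Over number fields, Lenstra \cite{len2} proved a univariate bound polynomial in $m$, and Rojas \cite{rojas} took up the multivariate case. All these results concern {\bf isolated} roots. Here we prove a bound, polynomial in $m$ for fixed $n$, which governs the rational points of a sparse zero set of {\bf any} dimension.

Call a finite list $F$ of Laurent polynomials in $\C[x_1^{\pm1},\ldots,x_n^{\pm1}]$ an {\bf $m$-nomial system} if each has at most $m$ terms, and let $Z(F)$ be its zero set in $(\C^*)^n$. The {\bf degree} of an algebraic set is the sum of the degrees of its irreducible components, so a finite set has degree equal to its cardinality. Let $\hgt$ denote the absolute logarithmic height, so that $\hgt(a/b)=\log\max\{|a|,|b|\}$ for a fraction in lowest terms. A point $\xi\in\C^n$ is {\bf $(\delta,h)$-small} if $[\Q(\xi):\Q]\leq\delta$ and $\hgt(\xi_i)\leq h$ for all $i$.

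\begin{thm}
\label{thm:big}
Let $m,n,\delta,h$ be positive integers and $\kappa:=4n(42n^2\delta)^n$. For any $m$-nomial system $F$ in $n$ variables there is an algebraic set $W\subseteq Z(F)$ which contains every $(\delta,h)$-small point of $Z(F)$ and satisfies
\[ \deg W\leq(16mn\delta h)^\kappa. \]
In particular, at most $(16mn\delta h)^\kappa$ isolated points of $Z(F)$ are $(\delta,h)$-small.
\end{thm}

The last assertion follows from the first, since an isolated point of $Z(F)$ lying in $W$ is a component of $W$. Informally, the points of multiplicative height $\leq H$ on a sparse variety, however large its degree, are confined to a subvariety of degree polynomial in $m$ and $\log H$.

\begin{ex}
Neither parameter can be dropped. The system with $f_i=\prod_{j=1}^{m-1}(x_i-j)$, taken from \cite{rojas}, forces $\deg W\geq(m-1)^n$ once $h\geq\log m$. Next take the binomial $x_2-x_1^D$ and $h=D^2$. Then $W$ either contains the whole curve, or is a finite set containing $(a,a^D)$ for all integers $1\leq a\leq e^D$. Either way $\deg W\geq\sqrt h$. So for fixed $n\geq2$ and $\delta$, and for $m\geq 2$ and $h\geq\log m$, theorem \ref{thm:big} determines the logarithm of the best possible bound to within a constant factor. \dia
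\end{ex}

\begin{rem}
Replacing $F(x)$ by $F(\gamma x^A)$, for a fixed $\gamma\in(\C^*)^n$ and a fixed non-singular integer matrix $A$, we get the same bound for isolated roots of the form $\gamma\eta^A$ with $\eta$ $(\delta,h)$-small. Such roots can have arbitrarily large height. On the other hand, characteristic zero is essential: the product of $x-a$ over all $a\in\mathbb{F}_q[t]$ of degree $<h$ has at most $h+1$ terms and exactly $q^h$ roots. \dia
\end{rem}

An irreducible plane curve of degree $D$ over $\Q$ has at most $cD^2H^{2/D}(\log H)^{c}$ rational points of projective height $\leq H$, for $H\geq3$ and an absolute constant $c$ \cite{bcn}. The factor $D^2$ is necessary in general \cite{ccdn}. For sparse curves it is not:

\begin{cor}
\label{cor:curve}
There is an absolute constant $C$ with the following property. If $f\in\Q[x_1,x_2]$ is absolutely irreducible, of degree $D$ and with $m\geq2$ terms, then for all $H\geq3$ it has at most $(m\log H)^CH^{2/D}$ roots in $(\Q^*)^2$ of projective height $\leq H$.
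\end{cor}

\noindent{\bf Proof:} Apply theorem \ref{thm:big} with $\delta=1$ and $h=\lceil\log H\rceil$. If $W$ is finite we are done. Otherwise $W$ is the whole curve, so $D\leq(32mh)^\kappa$, and the bound of \cite{bcn} applies. \qed

\medskip
Let us compare theorem \ref{thm:big} with earlier work. Rojas \cite{rojas} states a bound for isolated roots, over $p$-adic fields and number fields, which is polynomial in $m$ for fixed $n$ and does not involve heights. The proof\footnote{We refer to the 2001 version of \cite{rojas}.} twice uses a theorem of Smirnov in this form: the number of isolated roots with a given valuation vector is at most the mixed volume of the corresponding projected faces of the $p$-adic Newton polytopes. However, Smirnov's theorem has a genericity hypothesis (see its statement in \cite{ds}), and the hypothesis cannot be omitted.

\begin{ex}
For $a\geq1$, the system $(x_1-1-p^a,\ x_2-x_1+1)$ has a non-degenerate root with valuation vector $(0,a)$. Both of the corresponding faces project to the segment from $(0,0)$ to $(1,0)$, so their mixed volume is $0$. Also, the system $(x_1^{p^a}-1,\ x_2-x_1+1)$ has four exponent vectors, while its roots $(\zeta,\zeta-1)$ in $(\C_p^*)^2$ have $a$ distinct valuation vectors. \dia
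\end{ex}

These examples do not contradict the bound stated in \cite{rojas}, but we know of no repair of its proof. That bound counts multiplicities, and even a polynomial bound for the multiplicity of a single root is listed as open in \cite{mousseau}. Theorem \ref{thm:big} uses nothing from \cite{rojas}, and appears to be the first fully proved bound for general systems that is polynomial in $m$. We stress that we do {\bf not} recover the height-free statement: whether $h$ can be removed for isolated roots remains open.

Bounds polynomial in $\log H$ are also the subject of Wilkie's conjecture, proved by Pila for Pfaffian curves \cite{pila} and by Binyamini, Novikov and Zak in general \cite{bn,bnz}. These results concern real points and rest on Khovanski's bounds, so they do not give polynomial dependence on $m$. Polynomial dependence was known for one sparse curve meeting one curve of low degree, by Koiran, Portier and Tavenas \cite{kpt} (real roots) and Koiran and Skomra \cite{ks} (multiplicities).

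Our proof joins these two lines of work, and never intersects two sparse hypersurfaces. We intersect a variety of low degree with {\bf one} sparse hypersurface, and then use heights to place the small points of the intersection on a smaller variety of low degree. The auxiliary polynomials come from the method of Bombieri and Pila \cite{bp}, in the $p$-adic form due to Heath-Brown \cite{hb}. The induction on dimension follows Pila and Wilkie \cite{pw}, and the use of division of power series follows \cite{bn}. What we add is a way to run this argument with every loss polynomial in $m$ and independent of the exponents.

\subsection{Units and Wronskians}
Two further results may be useful elsewhere. The first extends theorem \ref{thm:big} to an encoding more general than sums of monomials.

\begin{dfn}
For nonzero $Q\in\Z[x_1,\ldots,x_n]$ let $\|Q\|$ be the sum of the absolute values of its coefficients, and set $\size(Q):=\max\{\deg Q,\log\|Q\|\}$. For nonzero $G\in\Z[x_1,\ldots,x_n]$, a {\bf $G$-unit} is a unit of the ring $\Z[x_1,\ldots,x_n,1/G]$, that is, plus or minus a product of integer powers of irreducible factors of $G$. \dia
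\end{dfn}

\begin{thm}
\label{thm:unit}
Let $U:=\{x\in\C^n \mid G(x)\neq0\}$. Let $F$ be a finite list of functions on $U$, each a $\C$-linear combination of at most $m$ $G$-units, and let $Z(F)\subseteq U$ be its zero set. Let $B$ be any integer with
\[ B\geq\max\{16,m,n,\delta,h,\size(G)\}. \tag{$\star$} \]
Then the $(\delta,h)$-small points of $Z(F)$ lie in an algebraic subset $W\subseteq Z(F)$ of degree at most $B^\kappa$.
\end{thm}

Theorem \ref{thm:big} is the case $G=x_1\cdots x_n$ and $B=16mn\delta h$.

The second result is our substitute for Descartes' Rule. Let $\C_p$ be the completed algebraic closure of $\Q_p$, with valuation normalized by $\ord p=1$. Write $\mathrm{Wr}$ for the Wronskian. Zeros of power series are always counted with multiplicity.

\begin{thm}
\label{thm:wr}
Let $u_1,\ldots,u_s\in\C_p[[z]]$ be linearly independent and convergent for $\ord z>0$. Suppose that for each $j\leq s$, $\mathrm{Wr}(u_1,\ldots,u_j)$ has at most $Y$ zeros with $\ord z>0$, where $Y\geq1$. If $r>0$ and $p\geq4s^3Y/r$, then every nonzero linear combination of $u_1,\ldots,u_s$ has at most $6sY$ zeros with $\ord z\geq r$.
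\end{thm}

This is a $p$-adic counterpart of the real Wronskian bounds in \cite{vp,kpt}. We prove it in section \ref{sec:wr}. First we reduce theorem \ref{thm:unit} to a single lemma in section \ref{sec:ind}, and derive that lemma from theorem \ref{thm:wr} in section \ref{sec:cut}.

\section{Proving Theorem \ref{thm:unit}}
\label{sec:ind}
Keep the notation of theorem \ref{thm:unit}, let $S$ be the set of $(\delta,h)$-small points of $Z(F)$, and write $\partial_j:=\partial/\partial x_j$. Size is subadditive under products. A nonzero divided derivative $\partial_j^eQ/e!$ has size at most $2\,\size(Q)$, because its norm is at most $2^{\deg Q}\|Q\|$.

Suppose $0\leq k\leq n$ and we are given nonzero polynomials $P_j\in\Z[x_1,\ldots,x_k,x_j]$ for $k<j\leq n$. Their {\bf chart} is
\[ V:=\{x\in U \mid P_j(x)=0 \text{ and } \partial_jP_j(x)\neq0 \text{ for all } j>k\}. \]
It is empty or smooth of dimension $k$, so each of its points lies on exactly one irreducible component. By B\'ezout's theorem \cite[ch.\ 12]{fulton}, the degrees of these components sum to at most $\prod_j\deg P_j$. For $k=n$ we have $V=U$.

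\begin{lemma}
\label{lemma:cut}
Suppose $k\geq1$, the integer $B$ satisfies $(\star)$, and $\size(P_j)\leq2B$ for all $j$. Let $S_V$ be the set of points of $S\cap V$ whose component in $V$ is not contained in $Z(F)$. Then some nonzero $Q\in\Z[x_1,\ldots,x_k]$ of size at most $B^{40n^2\delta}$ vanishes on $S_V$.
\end{lemma}

Of course, any other set of $k$ variables can take the place of $x_1,\ldots,x_k$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:unit}:} Put $B_n:=B$ and $B_{k-1}:=B_k^{42n^2\delta}$. For $k=n,n-1,\ldots,0$ we construct
\begin{itemize}
\item an algebraic subset $W_k\subseteq Z(F)$ of degree $\leq B_k$, and
\item for each $J\subseteq\{1,\ldots,n\}$ with $\#J=k+1$, a nonzero integer polynomial $Q_J$ in the variables indexed by $J$, of size $\leq B_k$, vanishing on $S\setminus W_k$.
\end{itemize}
For $k=n$ there is no such $J$, and we take $W_n:=\emptyset$.

Assume the construction is done for some $k\geq0$, and let $I$ be any set of $k$ indices. For $j\notin I$, regard $Q_{I\cup\{j\}}$ as a polynomial in $x_j$, with degree $d_j$ and leading coefficient $L_{I,j}$. For each tuple $e=(e_j)_{j\notin I}$ with $0\leq e_j<d_j$, let $V_{I,e}$ be the chart of the polynomials
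\[ P_j:=\partial_j^{e_j}Q_{I\cup\{j\}}/e_j!\qquad(j\notin I). \]
These have size $\leq2B_k$, and there are at most $B_k^n$ tuples $e$. (When $k=n$ there is just the empty tuple.)

Suppose $\xi\in S\setminus W_k$ and $L_{I,j}(\xi)\neq0$ for all $j\notin I$. Substituting $x_i=\xi_i$ for $i\in I$ turns $Q_{I\cup\{j\}}$ into a polynomial of degree exactly $d_j$ with root $\xi_j$. If $e_j+1$ is the multiplicity of this root, then $\xi\in V_{I,e}$.

Let $W_{k-1}$ be the union of $W_k$ and the closures in $U$ of all those components of all the charts $V_{I,e}$ that lie in $Z(F)$. Then
\[ \deg W_{k-1}\leq B_k+2^nB_k^n(2B_k)^n\leq B_k^{4n}. \]
If $k\geq1$, apply lemma \ref{lemma:cut}, with $B_k$ in place of $B$, to each $V_{I,e}$. Call the resulting polynomial $Q_{I,e}$ and set
\[ Q_I:=\prod_{j\notin I}L_{I,j}\cdot\prod_eQ_{I,e}. \]
By the preceding paragraph, $Q_I$ vanishes on $S\setminus W_{k-1}$. Its size is at most $nB_k+B_k^{n+40n^2\delta}\leq B_{k-1}$, so the construction is complete for $k-1$.

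If $k=0$, the $L_{\emptyset,j}$ are nonzero constants and the charts are finite sets. Every point of $S\setminus W_0$ is then a component of a chart and lies in $Z(F)$. Hence $W:=W_{-1}$ contains $S$, and $\deg W\leq B_0^{4n}=B^\kappa$. \qed

\section{Proving Lemma \ref{lemma:cut}}
\label{sec:cut}
We need two standard facts about heights \cite[ch.\ 1]{bg}.
\begin{itemize}
\item[{\bf (a)}] If $\xi$ is $(\delta,h)$-small and $Q\in\Z[x_1,\ldots,x_n]$ is nonzero, then $\hgt(Q(\xi))\leq\log\|Q\|+nh\deg Q$.
\item[{\bf (b)}] If $\gamma\neq0$ has degree $\leq\delta$ over $\Q$, then $|\ord\gamma|\log p\leq\delta\,\hgt(\gamma)$ under every embedding in $\C_p$. Moreover, the primes $p$ for which some embedding gives $\ord\gamma\neq0$ satisfy $\sum\log p\leq2\delta\,\hgt(\gamma)$.
\end{itemize}

We may assume $S_V\neq\emptyset$. Put $E:=G\prod_{j>k}\partial_jP_j$. This polynomial has no zero on $V$, and $\size(E)\leq4nB\leq B^3$. For each prime $p$ fix a field embedding $\C\hookrightarrow\C_p$, which we suppress from the notation.

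We will split $S_V$ into a few classes, parametrize $V$ near each class, show that one equation of $F$ has a leading term of low degree there, and deduce the existence of an integer polynomial vanishing on the class.

\medskip
\noindent{\bf Step 1: The classes.} Let $\xi\in S_V$. By (a) we have $\hgt(E(\xi))\leq2B^5$. Call $p$ {\bf good} for $\xi$ if $\ord\xi_i\geq0$ for all $i$ and $\ord E(\xi)=0$. By (b), the other primes satisfy
\[ \sum\log p\leq2\delta(nh+2B^5)<B^7. \]
Chebyshev's estimates $x/2\leq\sum_{p\leq x}\log p\leq2x$, valid for $x\geq11$, show that the sum of $\log p$ over $B^{9n}<p\leq B^{10n}$ exceeds $B^7$. So we can choose a good prime $p$ for $\xi$ in this range.

Assign to $\xi$ the triple consisting of $p$, the field $\cK:=\Q_p(\xi)\subset\C_p$, and the reduction of $\xi$ modulo the maximal ideal of the ring of integers $\cO$ of $\cK$. A {\bf class} is a non-empty set consisting of all the points of $S_V$ with a given triple.

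Since $p>\delta$, the field $\cK$ is tamely ramified. An unramified extension of $\Q_p$ has exactly $e$ totally ramified extensions of degree $e$ in $\C_p$ when $p\nmid e$. So there are at most $\sum_{e\leq\delta}e\lfloor\delta/e\rfloor\leq\delta^2$ choices for $\cK$. There are at most $p^{n\delta}$ choices for the reduction. The number of classes is therefore at most
\begin{equation}
\label{eq:classes}
B^{10n}\cdot\delta^2\cdot B^{10n^2\delta}\leq B^{22n^2\delta}.
\end{equation}
From now on fix a class $\Sigma$, its data $p,\cK,\cO$, and a point $\xi^0\in\Sigma$.

\medskip
\noindent{\bf Step 2: One power series equation.} All factors of $E(\xi^0)$ lie in $\cO$, so they are units. By the formal implicit function theorem there is a unique $\phi\in\cO[[T_1,\ldots,T_k]]^n$ with
\[ \phi(0)=\xi^0,\qquad \phi_i=\xi_i^0+T_i\ \ (i\leq k),\qquad P_j(\phi)=0\ \ (j>k). \]
The series $E(\phi)$ is a unit of $\cO[[T]]$, and so is $u(\phi)$ for every $G$-unit $u$.

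For $\xi\in\Sigma$ put $\tau_i:=\xi_i-\xi_i^0$ for $i\leq k$. Then $\ord\tau_i\geq1/\delta$. Moreover $\xi=\phi(\tau)$, because $\xi_j$ and $\phi_j(\tau)$ are roots of $P_j(\xi_1,\ldots,\xi_k,x_j)$ which reduce to the same simple root.

Some $f$ in $F$ does not vanish identically on the component of $V$ through $\xi^0$. The local ring of $V$ at $\xi^0$ embeds in its completion, so $f(\phi)\neq0$. Expand the coefficients of $f$ in a basis $(\gamma_l)$ of their $\cK$-span in $\C_p$. This gives $f=\sum_l\gamma_lf_l$, where each $f_l$ is a $\cK$-linear combination of the same $G$-units. These units take values in $\cK$ on $\Sigma$, so every $f_l$ vanishes on $\Sigma$. Choose $l$ with $f_l(\phi)\neq0$ and put
\[ g:=f_l(\phi)=\sum_\beta b_\beta T^\beta\in\cK[[T]]. \]
Then $g$ is nonzero, has bounded coefficients, and satisfies $g(\tau)=0$ whenever $\phi(\tau)\in\Sigma$.

\medskip
\noindent{\bf Step 3: The leading term of $g$ has low degree.} Fix an irrational $\rho$ with $\frac1{3\delta}<\rho<\frac1{2\delta}$, and write $|\beta|:=\sum_i\beta_i$. The minimum of $\ord b_\beta+\rho|\beta|$ is attained by finitely many $\beta$. As $\rho$ is irrational, they all have the same total degree $N$. We claim that
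\begin{equation}
\label{eq:N}
N\leq B^{6n}.
\end{equation}

The residue field of $\C_p$ is infinite. So there are $\lambda_1,\ldots,\lambda_k\in\C_p$ of valuation $0$ such that $\sum_{|\beta|=N}b_\beta\lambda^\beta$ has valuation $\min_{|\beta|=N}\ord b_\beta$. By the theory of Newton polygons, the univariate series $g(\lambda z)$ is nonzero and has exactly $N$ zeros with $\ord z>\rho$.

Write $\widetilde R(z):=R(\phi(\lambda z))$ for $R\in\C_p[x,1/G]$. Among the $G$-units occurring in $f_l$, choose $u_1,\ldots,u_s$, with $s\leq m$, so that $\widetilde u_1,\ldots,\widetilde u_s$ are linearly independent and their span contains $g(\lambda z)$. To count the zeros of their Wronskians, consider the derivation
\[ \Theta:=E\sum_{i\leq k}\lambda_i\partial_i-\sum_{j>k}\frac{E}{\partial_jP_j}\Bigl(\sum_{i\leq k}\lambda_i\partial_iP_j\Bigr)\partial_j. \]
Differentiating $P_j(\phi(\lambda z))=0$ shows that $\widetilde{\Theta R}=\widetilde E\cdot d\widetilde R/dz$.

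Each coefficient of $\Theta$ is $G$ times a polynomial of degree at most $2(n-1)B$. For a $G$-unit $u$, each $G\,\partial_iu/u$ is a polynomial of degree at most $\deg G$. The exponents in $u$ affect only the coefficients of this polynomial, and this is why our bounds do not depend on them. By induction on $t$, it follows that $\Theta^tu/u$ is a polynomial of degree at most $2nBt$. For $1\leq j\leq s$ we therefore have
\[ \widetilde E^{\,j(j-1)/2}\,\mathrm{Wr}(\widetilde u_1,\ldots,\widetilde u_j)=\det\bigl(\widetilde{\Theta^{t-1}u_i}\bigr)_{1\leq t,i\leq j}=\widetilde u_1\cdots\widetilde u_j\,\widetilde H_j, \]
where $H_j$ is a polynomial of degree at most $m^2nB\leq B^4$. The series $\widetilde E$ and $\widetilde u_i$ have no zeros with $\ord z>0$. So on this disc the Wronskian, which is not identically zero, has the same zeros as $\widetilde H_j$.

Now substitute $x_i=\xi_i^0+\lambda_iz$ for $i\leq k$ in $P_{k+1},\ldots,P_n,H_j$. We get $n-k+1$ polynomial equations in $z,x_{k+1},\ldots,x_n$. Each zero $z_0$ of $\widetilde H_j$ gives a solution at which the first $n-k$ equations define a smooth curve with local parameter $z-z_0$. This solution is thus isolated, with multiplicity equal to the order of $\widetilde H_j$ at $z_0$. By B\'ezout's theorem the Wronskian has at most
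\[ B^4(2B)^{n-1}\leq B^{4n}=:Y \]
zeros with $\ord z>0$. Take $r:=1/(3\delta)$. Then $4s^3Y/r\leq B^{4n+5}\leq B^{9n}<p$, so theorem \ref{thm:wr} gives $N\leq6mY\leq B^{6n}$. This proves (\ref{eq:N}).

\medskip
\noindent{\bf Step 4: Division by $g$.} Perturb $(\rho,\ldots,\rho)$ slightly to a vector $w$, with $0<w_i<\frac1{2\delta}$ for all $i$, such that $\ord b_\beta+w\cdot\beta$ has a unique minimizer $\alpha$ and $|\alpha|=N$. This is possible because, for $w$ near $(\rho,\ldots,\rho)$, only finitely many $\beta$ compete for the minimum.

Let $A$ be the ring of series $\psi=\sum c_\beta T^\beta$ over $\cK$ with $\ord c_\beta+w\cdot\beta\to\infty$. It is complete for the valuation $v(\psi):=\min_\beta(\ord c_\beta+w\cdot\beta)$. After scaling we may write $g=T^\alpha-g_1$, where $v(g_1)\geq v(T^\alpha)+\varepsilon$ for some $\varepsilon>0$.

Call $\beta$ {\bf standard} if $\beta_i<\alpha_i$ for some $i$. Any $\psi\in A$ can be written uniquely as $\psi_0+T^\alpha\psi_1$, where $\psi_0$ has only standard exponents. Thus $\psi=\psi_0+g\psi_1+g_1\psi_1$, with $v(g_1\psi_1)\geq v(\psi)+\varepsilon$. Repeat with $g_1\psi_1$ in place of $\psi$, and pass to the limit. We obtain a linear map $\psi\mapsto\psi^*$ such that
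\[ \psi-\psi^*\in gA,\qquad v(\psi^*)\geq v(\psi),\qquad \psi^* \text{ has only standard exponents}. \]

For $Q\in\Z[x_1,\ldots,x_k]$ write $Q(\phi)^*=\sum_\beta c_\beta(Q)T^\beta$. Since $v(Q(\phi))\geq0$, we have
\begin{equation}
\label{eq:coef}
\ord c_\beta(Q)\geq-\frac{|\beta|}{2\delta}.
\end{equation}
If $\xi=\phi(\tau)\in\Sigma$, then every element of $A$ converges at $\tau$, and $g(\tau)=0$. So
\begin{equation}
\label{eq:value}
Q(\xi)=\sum_{\beta\text{ standard}}c_\beta(Q)\tau^\beta,\qquad \ord\bigl(c_\beta(Q)\tau^\beta\bigr)\geq\frac{|\beta|}{2\delta}.
\end{equation}

\medskip
\noindent{\bf Step 5: The auxiliary polynomial.} Put $d:=B^{16n}$ and $K:=B^5d$. There are at most $N(2\delta K)^{k-1}$ standard $\beta$ with $|\beta|<2\delta K$. By (\ref{eq:coef}), for each of them $c_\beta(Q)$ lies in $p^{-K}\cO$, so it takes at most $p^{2\delta K}$ values modulo $p^K\cO$. The list of all these residues thus takes at most $p^{N(2\delta K)^k}$ values. Since $\log_2p\leq B^3$ and $2\delta K\leq B^7d$, inequality (\ref{eq:N}) gives
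\[ N(2\delta K)^k\log_2p\leq B^{6n+7n+3}d^k\leq d^{k+1}. \]

There are more than $2^{d^{k+1}}$ polynomials in $x_1,\ldots,x_k$ with degree $<d$ in each variable and coefficients in $\{0,\ldots,2^d\}$. Two of them must have the same list of residues. Their difference $Q_\Sigma$ is nonzero, has degree $\leq nd$, and has size $\leq2nd\leq B^{18n}$. By (\ref{eq:value}),
\[ \ord Q_\Sigma(\xi)\geq K\quad\text{for all }\xi\in\Sigma. \]
On the other hand, (a) gives $\hgt(Q_\Sigma(\xi))\leq2nd+n^2hd\leq3B^3d$. If $Q_\Sigma(\xi)$ were nonzero, (b) would give $\ord Q_\Sigma(\xi)\leq3B^4d<K$. So $Q_\Sigma$ vanishes on $\Sigma$.

Finally, let $Q$ be the product of the $Q_\Sigma$ over all classes. It vanishes on $S_V$, and by (\ref{eq:classes}) its size is at most $B^{22n^2\delta+18n}\leq B^{40n^2\delta}$. \qed

\section{Proving Theorem \ref{thm:wr}}
\label{sec:wr}
We use the following basic facts on Laurent series \cite[ch.\ 6]{robert}. Suppose $y=\sum_{i\in\Z}b_iz^i$ is nonzero and converges whenever $\ord z$ lies in an open interval $J$. For irrational $\rho\in J$, a unique index $\nu_\rho(y)$ minimizes $\ord b_i+i\rho$, and $\nu_\rho$ is additive under products. If $y$ has no zero with $\ord z\in J$, then $1/y$ is again such a series. If $y$ is a power series converging for $\ord z>0$, and $\rho>0$, then $\nu_\rho(y)$ is the number of its zeros with $\ord z>\rho$.

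The next lemma is a form of the familiar $p$-adic Rolle's theorem.

\begin{lemma}
\label{lemma:rolle}
Let $\rho'<\rho$ be irrational points of $J$. Suppose $N:=\nu_\rho(y)>0$, and let $M:=\nu_{\rho'}(zy')$. Then $(N-M)(\rho-\rho')\leq N/p$.
\end{lemma}

\noindent{\bf Proof:} The definitions of $N$ and $M$ give
\begin{align*}
\ord b_N+N\rho&\leq\ord b_M+M\rho,\\
\ord b_M+M\rho'&\leq\ord(Mb_M)+M\rho'\leq\ord(Nb_N)+N\rho'.
\end{align*}
Adding, we get $(N-M)(\rho-\rho')\leq\ord N$. Finally $\ord N\leq N/p$, since $p^t\geq tp$ for all integers $t\geq0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:wr}:} Let $g=\sum_ic_iu_i$ be nonzero. Decreasing $s$ if necessary, we may assume $c_s\neq0$. Put $\Delta_0:=1$, $\Delta_j:=\mathrm{Wr}(u_1,\ldots,u_j)$, and
\[ y_j:=\mathrm{Wr}(u_1,\ldots,u_{j-1},g)/\Delta_j\qquad(1\leq j\leq s). \]
All $y_j$ are nonzero, $y_1=g/u_1$, and $y_s=c_s$. The classical identity
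\[ \mathrm{Wr}\bigl(\Delta_j,\,\mathrm{Wr}(u_1,\ldots,u_{j-1},g)\bigr)=\Delta_{j-1}\,\mathrm{Wr}(u_1,\ldots,u_j,g) \]
yields
\begin{equation}
\label{eq:chain}
zy_j'=\frac{z\,\Delta_{j-1}\Delta_{j+1}}{\Delta_j^2}\;y_{j+1}\qquad(1\leq j<s).
\end{equation}

Together, $\Delta_1,\ldots,\Delta_s$ have at most $sY$ zeros with $\ord z>0$. So there is an open interval $J\subseteq(0,r)$, of length at least $r/(2sY)$, containing the valuation of none of them. Every $y_j$ is then a Laurent series converging for $\ord z\in J$. Choose irrational numbers $\rho_s<\cdots<\rho_1$ in $J$ with consecutive differences at least $\eta:=r/(2s^2Y)$. Our hypothesis on $p$ says that $p\eta\geq2s$.

Let $N_j:=\max\{0,\nu_{\rho_j}(y_j)\}$, so that $N_s=0$. For irrational $\rho\in J$ we have $0\leq\nu_\rho(\Delta_i)\leq Y$. So (\ref{eq:chain}) implies
\[ \nu_{\rho_{j+1}}(zy_j')\leq N_{j+1}+2Y+1\leq N_{j+1}+3Y. \]
If $N_j>0$, lemma \ref{lemma:rolle} now gives
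\[ \Bigl(1-\frac1{2s}\Bigr)N_j\leq N_{j+1}+3Y, \]
and this holds trivially if $N_j=0$. Since $(1-\frac1{2s})^s\geq\frac12$, we obtain $N_1\leq6(s-1)Y$. Hence $\nu_{\rho_1}(g)\leq N_1+Y\leq6sY$. So $g$ has at most $6sY$ zeros with $\ord z>\rho_1$, and $\rho_1<r$. \qed

\section{Connections to Complexity Theory}
\label{sec:cx}
The $\tau$-conjecture of Shub and Smale \cite{ss} predicts that a univariate polynomial with a short straight-line program has few integer roots. One approach is to bound the roots in a completion of $\Q$ instead. This approach has limits: Frijio \cite{frijio} recently constructed sums of products of sparse polynomials with superpolynomially many real roots, or Newton polygon vertices. Our method never counts all the roots in a completion. It gives a bound of the predicted shape for the following class of expressions.

\begin{cor}
\label{cor:circuit}
Fix $n$. Let $g_1,\ldots,g_t\in\Z[x_1,\ldots,x_n]$ be nonzero and of size at most $\sigma$, where $t,\sigma$ are positive integers. Consider any finite system of equations, each of the form
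\[ \sum_{i=1}^mc_i\,g_1^{a_{i1}}\cdots g_t^{a_{it}}=0\qquad(c_i\in\C,\ a_{il}\in\Z). \]
The number of its isolated rational solutions of height $\leq h$ with $g_1\cdots g_t\neq0$ is bounded by a polynomial in $m$, $t$, $\sigma$ and $h$, independently of the $c_i$ and $a_{il}$.
\end{cor}

\noindent{\bf Proof:} Apply theorem \ref{thm:unit} with $\delta=1$ and $G=g_1\cdots g_t$, which has size at most $t\sigma$. \qed

\medskip
Here the number $t$ of distinct factors is unrestricted, but their degrees enter through $\sigma$. So the corollary does not cover sparse factors of large degree, and it does not settle the $\tau$-conjecture.

As for finding roots, Lenstra \cite{len1} computes the rational roots of a sparse univariate polynomial in polynomial time. Rojas \cite{rojas} observed that this is impossible for $n\geq2$, since the root of $(x_1-x_2^D,\ x_2-2)$ takes exponentially many digits to write down. Theorem \ref{thm:big} shows that long individual roots are the only obstruction coming from output size: for fixed $n$, the complete list of isolated roots in $(\Q^*)^n$ of bit size $\leq h$ has length polynomial in $m$ and $h$.

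We do not know whether this list can be computed in time polynomial in $h$ and the sparse size of $F$. Two parts of our proof are not known to be efficient. Step 3 needs the leading $p$-adic term of $g$, for whose valuation we have no polynomial bound, and step 5 finds its polynomial by the pigeonhole principle.

\end{document}
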